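\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CW}{\widetilde{\mathrm{CH}}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\wNL}{\widetilde{\mathsf{NL}}}
\newcommand{\Th}{\mathrm{Th}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Modularity of $d$-elliptic loci in Witt cohomology}
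\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the $d$-elliptic Noether--Lefschetz cycles on $\cA_g$, for even $g$, to the Chow--Witt group. Rationally, this group is the sum of the Chow group and a Witt cohomology group. Greer and Lian conjecture that the first component of the generating series is modular of weight $2g$; this remains open. We prove that the second component is modular of weight $g$ for every even $g\ge4$, and, with level structure, for every $g\ge3$. Every modular form of weight $g$ and level one contributes. In particular, the relations predicted in the Chow group do not all lift to the Chow--Witt group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$d$-elliptic loci}

Let $\cA_g$ be the moduli stack of principally polarized abelian varieties (PPAVs) of dimension $g$. For $d\ge1$, write $\wNL_{g,d}$ for the stack of homomorphisms $h:E\to A$ from an elliptic curve to such a PPAV which pull the polarization back to one of degree $d$. It maps to $\cA_g$ in codimension $g-1$. All cycle and cohomology groups below have rational coefficients.

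\begin{conj}[Greer--Lian \cite{gl}]\label{conj}
The series
\[
\frac{(-1)^g}{24}\lambda_{g-1}+\sum_{d\ge1}[\wNL_{g,d}]q^d
\]
is a modular form of weight $2g$ with values in $\CH^{g-1}(\cA_g)$.
\end{conj}

Iribar L\'opez \cite{il} proved this after tautological projection. Greer and Lian proved a cohomological version on $\cA_1(N)\times\cA_g(N)$. Garc\'ia, Greer and Iribar L\'opez \cite{ggi} and Yao \cite{yao} have since proved the conjecture in the cohomology of $\cA_g(\C)$; an independent proof by Cheek, Tamura and Xia is reported in \cite{ggi}. These arguments do not produce algebraic equivalences between the cycles.

We do not prove Conjecture \ref{conj}. We prove its counterpart for cycles whose multiplicities are quadratic forms, in the range that complements the Chow group. From now on we work over $\R$. The Chow--Witt group of a smooth variety $X$, twisted by a line bundle $\cL$, splits rationally as
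\begin{equation}\label{split}
\CW^c(X,\cL)=\CH^c(X)\oplus W^c(X,\cL).
\end{equation}
The second summand is the Zariski cohomology of the sheaf of Witt groups. A relation in it is given by finitely many subvarieties of codimension $c-1$, with a quadratic form over the function field of each.

Let $\bE_g$ be the Hodge bundle. For even $g$, the map $\wNL_{g,d}\to\cA_g$ has a natural orientation relative to $\det\bE_g$ (\S\ref{nl_sec}). Hence $[\wNL_{g,d}]$ lifts to a class
\[
\big([\wNL_{g,d}],[\wNL_{g,d}]^W\big)\in\CW^{g-1}(\cA_g,\det\bE_g).
\]
We write $\Mod(k,\Gamma)$ for the holomorphic modular forms of weight $k$ on $\Gamma$ with rational Fourier coefficients.

\begin{thm}\label{thm_one}
Let $g\ge4$ be even. There is a unique class $[\wNL_{g,0}]^W$ such that
\[
\sum_{d\ge0}[\wNL_{g,d}]^Wq^d\in\Mod(g,\Gamma_0(4))\otimes W^{g-1}(\cA_g,\det\bE_g).
\]
\end{thm}

The weight is half of the weight in Conjecture \ref{conj}. Level structure lets us treat odd $g$ as well. Let $\wNL^b_{g,d}(N)$ be the stack of those $h$ which induce a given map $b$ on $N$-torsion. Each $\alpha\in W^0(\cA_1(N),\bE_1^{\otimes g})$ equips it with a quadratic multiplicity, and so defines a class $[\wNL^b_{g,d}(N)]^W_\alpha$; see Definition \ref{def_class}.

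\begin{thm}\label{thm_N}
Let $g\ge3$ and $N\ge1$. For all $b$ and $\alpha$, there is a unique constant term such that
\[
\sum_{d\ge0}[\wNL^b_{g,d}(N)]^W_\alpha\, q^{d/N}\in\Mod(g,\Gamma(4N))\otimes W^{g-1}(\cA_g(N),\det\bE_g).
\]
\end{thm}

These series do not vanish.

\begin{thm}\label{thm_nonzero}
\begin{enumerate}
\item Let $g\ge4$ be even and let $f\in\Mod(g,\SL_2(\Z))$. Some linear functional on $W^{g-1}(\cA_g,\det\bE_g)$ sends the series of Theorem \ref{thm_one} to $f(q)+f(q^2)$.
\item For all $g\ge3$ and $N\ge3$, the series of Theorem \ref{thm_N} is nonzero for some $b$ and $\alpha$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $g\ge4$ be even. The span of the classes $[\wNL_{g,d}]^W$ has dimension at least $\dim\Mod(g,\SL_2(\Z))$ and at most $g/2+1$. For no choice of constant term is the Chow--Witt valued series a modular form of weight $2g$.
\end{cor}

Thus no proof of Conjecture \ref{conj} for these $g$ can respect the natural orientations of the cycles.

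\subsection{Symmetric spaces}

By theorems of Jacobson \cite{jac} and of Hornbostel, Wendt, Xie and Zibrowius \cite{hwxz}, rational Witt cohomology is computed on real points. Each component of $\cA_g(N)(\R)$ is an arithmetic quotient of the cone
\[
\cP_g=\GL_g(\R)/O(g)
\]
of positive definite matrices. Greer and Lian apply the theory of Kudla and Millson \cite{km86,km90} to the lattice $\mathrm{Hom}(H_1(E),H_1(A))$, of signature $(2g,2g)$. We follow their idea, but use the sublattice fixed by complex conjugation. Its signature is $(g,g)$, which explains the weight. The elliptic curve now moves along a half-line, and we integrate the theta form over it.

The resulting integral is a theta lift for the pair $(\GL_g,\GL_2)$, and this lift is not new. It goes back to Bergeron, Charollois and Garc\'ia \cite{bcg}. Branchereau \cite{br,br2} has studied it through the Kudla--Millson form, with Fourier coefficients dual to modular symbols. The decay which makes it converge is due to Funke and Millson \cite{fm}. Proposition \ref{prop_mod} is a version of these results, and we prove it in the form we need. What is new here is the lift of the Noether--Lefschetz cycles to Chow--Witt groups, its identification with this theta lift, and the resulting statements about algebraic cycles on $\cA_g$. Theorem \ref{thm_nonzero} is proved by reducing to Manin's formula for Hecke operators on modular symbols \cite{manin}.

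\subsection{Further directions}

Our constant term is characterized only by modularity. One would like a formula for it as the pushforward of an Euler class, parallel to the term $\lambda_{g-1}$ in Conjecture \ref{conj}. We also ignore torsion. Over a number field, the torsion includes the discriminants of the quadratic forms that count $d$-elliptic fibers in a family. We do not know whether these are governed by modular forms modulo $2$.

\section{Lattices and theta functions}\label{theta_sec}

Let $L=\Z^g\oplus\Z^g$, with quadratic form $Q(v,w)=v\cdot w$. It is even unimodular of signature $(g,g)$. Write $Y[w]=w^TYw$. An element $\gamma\in\GL_g(\R)$ acts on $\cP_g$ and on $L_\R$ by
\[
Y\mapsto\gamma Y\gamma^T,\qquad (v,w)\mapsto(\gamma v,\gamma^{-T}w).
\]
The map $Y\mapsto\{(-Yw,w)\}$ embeds $\cP_g$ in the Grassmannian of negative definite $g$-planes in $L_\R$. We identify the tautological bundle with $\cP_g\times\R^g$, with the standard orientation and the metric $Y^{-1}$. A vector $x=(v,w)$ defines the section
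\begin{equation}\label{section}
s_x(Y)=v-Yw,\qquad |s_x|^2=Y^{-1}[v]+Y[w]-2Q(x).
\end{equation}

Fix $N\ge1$ and a lattice $K$ with $2L\subset K\subset L$. Then $K^\vee\subset\frac12L$. The even lattice $(NK,Q/N)$ has dual $K^\vee$, so its level divides $4N$.

\begin{thm}[Kudla--Millson \cite{km86,km90}; Branchereau \cite{br} for (3)]\label{km}
The Kudla--Millson form, suitably normalized, restricts to a closed $g$-form $\varphi(x)$ on $\cP_g$ with the following properties.
\begin{enumerate}
\item $\gamma^*\varphi(\gamma x)=\varphi(x)$ whenever $\det\gamma>0$.
\item At $Y=\mathrm{Id}$, each component of $\varphi$ has the form
\[
\Psi=P(R_1,\dots,R_g)\,e^{-\pi(|v|^2+|w|^2)},\qquad R_j=v_j+w_j-\tfrac1{2\pi}(\partial_{v_j}+\partial_{w_j}),
\]
where $P$ is a homogeneous polynomial of degree $g$.
\item $\varphi(x)=e^{-2\pi Q(x)}s_x^*\Th$, where $\Th$ is the Mathai--Quillen Thom form. This form is closed, has fiber integral $1$, and is a polynomial times $e^{-\pi|s|^2}$ along the fibers.
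\item For $\delta\in K^\vee/NK$ and $\tau=u+it\in\bH$, put
\[
\theta_\delta(\tau)=\sum_{x\in\delta}\varphi\big(\sqrt{t/N}\,x\big)\,e^{2\pi iuQ(x)/N}.
\]
The span of the $\theta_\delta$ is stable under the weight $g$ action of $\SL_2(\Z)$, and $\Gamma(4N)$ acts trivially. If $K=L$ and $N=1$, then $\SL_2(\Z)$ acts trivially.
\end{enumerate}
\end{thm}

\begin{lem}\label{fourier}
For $\Psi$ as in Theorem \ref{km}, the partial Fourier transform of $\Psi$ in $w$ vanishes at the origin. The same holds for the transform in $v$.
\end{lem}

\begin{proof}
Let $\xi$ be dual to $w$, and put $z_j=v_j-i\xi_j$. The transform fixes the Gaussian $G$ and carries $R_j$ to
\[
z_j-\tfrac1{2\pi}(\partial_{v_j}-i\partial_{\xi_j}).
\]
The operator $\partial_{v_j}-i\partial_{\xi_j}$ kills every $z_k$ and sends $G$ to $-2\pi z_jG$. So the transform of $\Psi$ is $P(2z)G$, which vanishes at $0$. The second assertion follows by symmetry.
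\end{proof}

The map relevant to abelian varieties is
\[
\phi:\R_{>0}\times\cP_g\to\cP_g,\qquad\phi(y,Y)=Y/y.
\]
For $x\ne0$, the section $\phi^*s_x$ vanishes where $yv=Yw$, and this forces $Q(x)>0$. When $Q(x)>0$ the section is transverse to zero, since $w\ne0$. Its zero locus projects isomorphically onto
\[
D_x=\{Y\in\cP_g:Yw\in\R_{>0}v\}.
\]
This is a closed submanifold of codimension $g-1$. We co-orient it using $\phi^*s_x$ and the standard orientations of $\R^g$ and $\R_{>0}$.

\begin{defn}
For $\delta\in K^\vee/NK$ and $n>0$, put $C_n^\delta=\sum_{x\in\delta,\,Q(x)=n}D_x$.
\end{defn}

On $D_x$ we have $Y^{-1}[v]\,Y[w]=n^2$, and $v,w$ are nonzero vectors of $\frac12\Z^g$. So the sum is locally finite. It defines a class $[C_n^\delta]\in H^{g-1}(\Gamma\backslash\cP_g)$ for every $\Gamma\subset\SL_g(\Z)$ preserving $\delta$.

\section{Noether--Lefschetz loci}\label{nl_sec}

\subsection{Witt cohomology}

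Let $X$ be smooth and quasi-projective over $\R$. Set $W^c(X,\cL)=H^c(X,\mathbf W(\cL))\otimes\Q$. This group is computed by the Gersten--Witt complex, and is canonically unchanged when $\cL$ is multiplied by a square \cite{fasel}. The Milnor--Witt sheaf $\mathbf K^{MW}_c$ is the fiber product of $\mathbf K^M_c$ and $\mathbf I^c$ over $\mathbf I^c/\mathbf I^{c+1}$ \cite{morel}. All the quotients $\mathbf I^j/\mathbf I^{j+1}$ are killed by $2$, which gives \eqref{split}.

Write $\Q(\cL)$ for the orientation local system of $\cL(\R)$.

\begin{thm}[\cite{jac,hwxz}]\label{real}
The signature induces an isomorphism
\[
\sgn:W^c(X,\cL)\xrightarrow{\ \sim\ }H^c(X(\R),\Q(\cL)).
\]
After rescaling by a constant depending only on $c$, it is compatible with pullbacks, supports and pushforwards along closed immersions of smooth varieties.
\end{thm}

\begin{lem}\label{push}
Let $f:Z\to X$ be finite and unramified of codimension $c$, with $Z$ smooth, and let $\beta\in W^0(Z,f^*\cL\otimes\det N_f)$. Then $\sgn(f_*\beta)$ is the class of the immersed manifold $Z(\R)$, weighted by $\sgn\beta$.
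\end{lem}

\begin{proof}
Both classes lift to degree $c$ cohomology with supports in the real points of $f(Z)$. Removing a closed subvariety of codimension greater than $c$ is injective on this group. We may therefore assume that $f(Z)$ is smooth and that $Z\to f(Z)$ is \'etale. At a real point, the signature of the transfer of $\beta$ is the sum of the signatures at its real preimages, because transfers from $\C$ to $\R$ are hyperbolic. Now apply Theorem \ref{real}.
\end{proof}

As usual, these groups extend to the stacks below by approximation \cite{dlm}. One replaces the stack by an open subscheme of a vector bundle over it whose complement has large codimension. Theorem \ref{real} and Lemma \ref{push} then hold with $X(\R)$ the orbifold of real objects, provided that $f$ is representable.

\subsection{Orientations}

Let $\cA_g(N)$ be the stack over $\R$ of PPAVs with a symplectic isomorphism $A[N]\to(\Z/N)^g\times\mu_N^g$. Fix a homomorphism of real group schemes
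\[
b:\Z/N\times\mu_N\to(\Z/N)^g\times\mu_N^g.
\]
Let $\wNL^b_{g,d}(N)$ parametrize maps $h:E\to A$ of degree $d$ between objects of $\cA_1(N)$ and $\cA_g(N)$ which induce $b$. Denote its two projections by $\mu$ and $\epsilon$. The map $\epsilon$ to $\cA_g(N)$ is proper \cite[\S3]{gl}. It is representable, because no nontrivial automorphism of $E$ fixes a nonzero $h$.

Near a complex point, keep the map $h_*$ on homology constant. Then $\wNL^b_{g,d}(N)$ is cut out of $\cA_1(N)\times\cA_g(N)$ by the vanishing of
\begin{equation}\label{obstruction}
\bE_1\cong\ker\big(H_1(E,\C)\to\Lie E\big)\xrightarrow{\ h_*\ }H_1(A,\C)\to\Lie A.
\end{equation}
To see this in coordinates, write $E=\C/(\Z+\sigma\Z)$ and $A=\C^g/(\Z^g+\Omega\Z^g)$. Let $h_*[1]=n_1+\Omega m_1$ and $h_*[\sigma]=n_2+\Omega m_2$. The kernel in \eqref{obstruction} is spanned by $[\sigma]-\sigma[1]$, whose image is
\[
n_2-\sigma n_1+\Omega(m_2-\sigma m_1).
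\]
Since $d\neq0$, we have $m_2-\sigma m_1\ne0$, so this expression is submersive in $\Omega$. Its derivative in $\sigma$ is $-h_*[1]\ne0$. Hence $\wNL^b_{g,d}(N)$ is smooth and $\epsilon$ is finite and unramified.

The derivative of \eqref{obstruction} identifies the normal bundle of $(\mu,\epsilon)$ with $\bE_1^\vee\otimes\bE_g^\vee$. It is computed by the Gauss--Manin connections, so the identification is algebraic and defined over $\R$. Together with the Kodaira--Spencer isomorphism $T\cA_1(N)\cong\bE_1^{-2}$, it gives
\begin{equation}\label{orient}
\det N_\epsilon\otimes\epsilon^*\det\bE_g\cong\mu^*\bE_1^{\,2-g}.
\end{equation}

\begin{defn}\label{def_class}
For $\alpha\in W^0(\cA_1(N),\bE_1^{\otimes g})$, use \eqref{orient} to define
\[
[\wNL^b_{g,d}(N)]^W_\alpha=\epsilon_*\mu^*\alpha\in W^{g-1}(\cA_g(N),\det\bE_g).
\]
If $g$ is even, the right side of \eqref{orient} is a square. For $N=1$ we then have the class $\epsilon_*\langle1\rangle\in\CW^{g-1}(\cA_g,\det\bE_g)$. Its Chow component is $[\wNL_{g,d}]$, and we denote its Witt component by $[\wNL_{g,d}]^W$.
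\end{defn}

\section{Uniformization}

We recall the classification of real PPAVs \cite[\S9]{gh}. Each is isomorphic to
\[
A_{H,Y}=\C^g\big/\big(\Z^g+(\tfrac12H+iY)\Z^g\big),
\]
with the real structure induced by conjugation on $\C^g$. Here $H$ is an integral symmetric matrix and $Y\in\cP_g$. The orbifold $\cA_g(\R)$ has finitely many components, and the one containing $A_{H,Y}$ is
\[
\Gamma_H\backslash\cP_g,\qquad\Gamma_H=\{\gamma\in\GL_g(\Z):\gamma H\gamma^T\equiv H\bmod2\}.
\]
The components of $\cA_g(N)(\R)$ are finite covers of these. For $g=1$, each component is parametrized by the curves $E_{e,y}=A_{e,y}$, with $e\in\{0,1\}$ fixed and $y\in\R_{>0}$.

Define a lattice between $2L$ and $L$ by
\[
K_{H,e}=\{(v,w)\in L:ev\equiv Hw\bmod2\}.
\]

\begin{lem}\label{homs}
The maps $H_1(E_{e,y},\Z)\to H_1(A_{H,Y},\Z)$ that commute with conjugation form the lattice $K_{H,e}$. The vector $x=(v,w)$ comes from a homomorphism if and only if $yv=Yw$, and its degree is then $Q(x)$.
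\end{lem}

\begin{proof}
Put $\sigma=\frac e2+iy$. An equivariant map sends $[1]$ to a real lattice vector $v\in\Z^g$. Write the image of $[\sigma]$ as $n+(\frac12H+iY)w$. Equivariance says that its real part is $\frac e2v$. This determines $n$, which is integral exactly when $(v,w)\in K_{H,e}$. We then have
\begin{equation}\label{realsection}
h_*[\sigma]-\sigma h_*[1]=i(Yw-yv),
\end{equation}
whose vanishing means that the map is complex linear. The degree is the symplectic pairing of $h_*[1]$ and $h_*[\sigma]$, which is $v\cdot w$.
\end{proof}

\begin{prop}\label{prop_unif}
Fix $b$, $\alpha$ and a component of $\cA_g(N)(\R)$ lying over $\Gamma_H\backslash\cP_g$. There are finitely many cosets $\delta_j\in K_{H,e_j}/NK_{H,e_j}$ and numbers $c_j\in\Q$ such that, for all $d\ge1$,
\[
\sgn\,[\wNL^b_{g,d}(N)]^W_\alpha=\sum_jc_j[C_d^{\delta_j}]
\]
on a fixed finite cover $\Gamma\backslash\cP_g$ of that component, with $\Gamma\subset\SL_g(\Z)$. For $N=1$ and $g$ even,
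\[
\sgn\,[\wNL_{g,d}]^W=\pm\tfrac12\big([C_d^{K_{H,0}}]+[C_d^{K_{H,1}}]\big),
\]
with a sign independent of $d$.
\end{prop}

\begin{proof}
Index the components of $\cA_1(N)(\R)$ by $j$, and parametrize the $j$-th one by the curves $E_{e_j,y}$. The equivariant maps on homology form a primitive sublattice of all maps. Those inducing $b$ therefore form a coset $\delta_j$ of $NK_{H,e_j}$, or the empty set; we discard the empty ones. By Lemma \ref{homs}, the real points of $\wNL^b_{g,d}(N)$ over the $j$-th component pull back to $\cP_g$ as the union of the $D_x$ with $x\in\delta_j$ and $Q(x)=d$. For $N\le2$, the vectors $x$ and $-x$ are to be identified.

By Lemma \ref{push}, it remains to compare orientations. The vector $i([\sigma]-\sigma[1])$ is a real frame of the kernel in \eqref{obstruction}, and the standard basis is a real frame of $\Lie A$. In these frames, \eqref{realsection} shows that the section \eqref{obstruction} is
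\[
yv-Yw=y\,\phi^*s_x.
\]
So the algebraic co-orientation of $D_x$ differs from that of \S\ref{theta_sec} only through the orientations of $\bE_1^{\otimes g}$ and of the half-line. These, and the weight $\sgn\alpha$, depend on $j$ but not on $x$. This proves the first formula.

For even $g$, the orientation of $\bE_1$ plays no role. On both components of $\cA_1(\R)$ the form $dz$ is real, and Kodaira--Spencer sends $dz^{\otimes2}$ to the same constant multiple of $d\sigma=i\,dy$. Hence the two coefficients agree.
\end{proof}

\section{Kudla--Millson modularity}

\subsection{Integration along the half-line}

Keep $K$ and $N$ as in \S\ref{theta_sec}. Let $\Gamma\subset\SL_g(\Z)$ be a torsion-free subgroup of finite index which preserves $K$ and acts trivially on $K^\vee/NK$.

\begin{prop}\label{prop_mod}
Let $g\ge3$, $\delta\in K^\vee/NK$ and $c\in H_{g-1}(\Gamma\backslash\cP_g)$. There is a constant $a_0\in\C$ such that
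\[
a_0+\sum_{n>0}\langle[C_n^\delta],c\rangle\,q^{n/N}
\]
is a holomorphic modular form of weight $g$ on $\Gamma(4N)$. If $K=L$ and $N=1$, it has level one.
\end{prop}

\begin{proof}
By Thom's theorem, we may assume that $c$ is the class of a smooth map $M\to\Gamma\backslash\cP_g$ from a closed oriented manifold. We may also assume that this map is transverse to each of the countably many $D_x$. Set
\[
I_\delta(\tau)=\int_{\R_{>0}\times M}\phi^*\theta_\delta(\tau).
\]
For the estimates, cover $M$ by finitely many pieces, each lifted to a compact subset of $\cP_g$.

\emph{Step 1: convergence.} Use the frame $dy/y$, $dY_{ij}$. By Theorem \ref{km}(1), the components of $\phi^*\varphi(x)$ are combinations of the functions
\[
\Psi(y^{1/2}Y^{-1/2}v,\;y^{-1/2}Y^{1/2}w),
\]
with coefficients depending smoothly on $Y$ alone. Split $\delta$ into cosets of $2NL$, and apply Poisson summation in $w$. Put $t'=t/N$ and $u'=u/N$. Up to bounded factors, each sum becomes
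\[
y^{g/2}\sum_{v,\xi}\chi(v,\xi)\,\widehat\Psi\Big(\sqrt{yt'}\,Y^{-1/2}v,\;\sqrt{y/t'}\,Y^{-1/2}(\xi-u'v)\Big).
\]
Here $|\chi|=1$, $v$ runs over a coset of $2N\Z^g$, and $\xi\in\frac1{2N}\Z^g$. The term $v=\xi=0$, if present, vanishes by Lemma \ref{fourier}. The sum is therefore $O(e^{-\kappa y})$ as $y\to\infty$, for some $\kappa>0$. Poisson summation in $v$ gives $O(e^{-\kappa/y})$ as $y\to0$.

These bounds are locally uniform in $\tau$, and also hold for derivatives in $\tau$. So $I_\delta$ is smooth, and the $I_\delta$ obey the transformation law of Theorem \ref{km}(4).

\emph{Step 2: the nonconstant coefficients.} By Step 1 we may take Fourier coefficients in $u$ under the integral sign. By Theorem \ref{km}(3),
\[
I_\delta=\sum_na_n(t)q^{n/N},\qquad a_n(t)=\int_{\R_{>0}\times M}\ \sum_{x\in\delta,\,Q(x)=n}\phi^*\big(\sqrt{t'}\,s_x\big)^*\Th.
\]
Suppose $n\neq0$. Then $v$ and $w$ are both nonzero, so $|v||w|\ge\frac14(|v|+|w|)$. For every $\kappa>0$, the integral
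\[
\int_0^\infty e^{-\kappa(y|v|^2+|w|^2/y)}\,\frac{dy}y
\]
decays exponentially in $|v||w|$, and is thus summable over $x$. By \eqref{section}, any polynomial in $y^{1/2}v$ and $y^{-1/2}w$, multiplied by $e^{-\pi t'|\phi^*s_x|^2}$, is then absolutely summable and integrable. Its sum tends to zero at both ends of the half-line.

Since $\Th$ is closed, Cartan's formula writes the $t$-derivative of the integrand as the differential of a form of this kind. By Stokes' theorem, $a_n(t)$ is independent of $t$.

Now let $t\to\infty$. The sections $\phi^*s_x$ have finitely many zeros on $\R_{>0}\times M$ in total, and all are transverse. The function $|\phi^*s_x|$ is proper in $(x,y)$, so it is bounded below outside small neighborhoods of these zeros. By dominated convergence, that region contributes $0$ in the limit. Each zero contributes its sign, because $\Th$ has fiber integral $1$. Hence $a_n=0$ for $n<0$. For $n>0$ we get $a_n=\pm\langle[C_n^\delta],c\rangle$, with a sign depending only on $g$.

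\emph{Step 3: the constant term.} By Step 2,
\[
k(\tau):=t^2\,\partial_{\bar\tau}I_\delta=\tfrac i2\,t^2a_0'(t)
\]
depends only on $t$. It also transforms with weight $g-2$ under $\Gamma(4N)$. On the circle $|4N\tau+1|=1$, the points $\tau$ and $\tau/(4N\tau+1)$ have the same imaginary part. Thus
\[
k(\tau)=(4N\tau+1)^{g-2}k(\tau)
\]
on that circle. As $g>2$, continuity gives $k=0$ for $t\le1/(4N)$. Every $\Gamma(4N)$-orbit meets this strip, so $k=0$ everywhere and $a_0$ is constant.

We have shown that every $I_\delta$ is holomorphic on $\bH$ and at $i\infty$. Their span is stable under $\SL_2(\Z)$, so they are holomorphic at every cusp.
\end{proof}

\subsection{The algebraic series}

\begin{proof}[Proof of Theorem \ref{thm_N}]
The space of weight $g$ forms on $\Gamma(4N)$ has a basis with rational Fourier coefficients, and contains no nonzero constant. So the constant term of such a form is a fixed finite $\Q$-linear combination of its other coefficients. Define the class for $d=0$ by the same combination of the classes for $d>0$, using zero for exponents that do not occur. This is the only possible choice.

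By Theorem \ref{real}, we may check modularity in the cohomology of each component of $\cA_g(N)(\R)$. There are finitely many components, and their cohomology is finite dimensional. Pullback to a finite cover is injective, so we may pass to a cover on which Propositions \ref{prop_unif} and \ref{prop_mod} both apply. Together they give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_one}]
Take $N=1$ and $\alpha=\langle1\rangle$ in Theorem \ref{thm_N}. The series has integral exponents and even weight. It is therefore invariant under $\Gamma(4)$, $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $-1$, which generate $\Gamma_0(4)$.
\end{proof}

\section{Nonvanishing}

\subsection{Test families}

Write $g=r+m$ with $r\in\{1,2\}$ and $m\ge2$. Split vectors accordingly as $v=(v_0,v')$ and $w=(w_0,w')$. Choose $Y_1\in\cP_m$ such that $Y_1w'$ is not proportional to an integral vector for any nonzero $w'\in\Z^m$. Since $m\ge2$, this excludes only countably many proper submanifolds. For $T>0$, $Y_0\in\cP_r$ and $B\in M_{r\times m}(\R)$, define $Y=\iota_T(Y_0,B)\in\cP_g$ by
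\[
Y[w]=Y_0[w_0+Bw']+T\,Y_1[w'].
\]

\begin{lem}\label{test}
Fix $d\ge1$ and $\kappa>0$. Restrict $Y_0$ by the condition that $Y_0^{-1}[v_0]\ge\kappa$ for all nonzero $v_0\in\Z^r$. For $T$ large, the following holds for all $x\in L$ with $Q(x)=d$. If $w'\ne0$, then $\iota_T^{-1}D_x$ is empty. If $w'=0$, then $\iota_T$ is transverse to $D_x$ and
\[
\iota_T^{-1}D_x=D_{(v_0,w_0)}\times\{B:v'-B^Tv_0=0\},
\]
with the product co-orientation, up to a sign independent of $x$ and $d$.
\end{lem}

\begin{proof}
After a unipotent row operation, the section $yv-Yw$ becomes
\[
\big(yv_0-Y_0(w_0+Bw'),\ \ y(v'-B^Tv_0)-TY_1w'\big).
\]
This proves the assertion for $w'=0$. Suppose that $w'\ne0$ and that the section vanishes. Let $\kappa_1$ be the minimum of $Y_1$ on nonzero integral vectors. Then $yd=Y[w]\ge T\kappa_1$, so
\[
Y_0^{-1}[v_0]=y^{-2}Y_0[w_0+Bw']\le d/y\le d^2/(T\kappa_1).
\]
For large $T$ this forces $v_0=0$. Then $TY_1w'=yv'$, contrary to the choice of $Y_1$.
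\end{proof}

The maps $\iota_T$ are equivariantly homotopic. So pullback in cohomology does not depend on $T$.

\begin{proof}[Proof of Theorem \ref{thm_nonzero}(2)]
Give $E_{0,y}$ and $A_{0,Y}$ the level structures defined by their standard lattice bases. Let $b$ be the inclusion of the first coordinates. By Theorem \ref{real}, we can choose $\alpha$ whose signature is nonzero exactly on the component of $E_{0,y}$. On the component of $A_{0,Y}$, the class with $d=1$ is then a nonzero multiple of $[C_1^\delta]$. Here $\delta$ is defined by $v\equiv w\equiv(1,0,\dots,0)\bmod N$.

Take $r=1$ and $Y_0=1$, and let $B$ range over the torus $(\R/N\Z)^{g-1}$. By Lemma \ref{test}, an intersection with $C_1^\delta$ has $v_0w_0=1$. Since $N\ge3$, this means $v_0=w_0=1$, and then $B^T=v'\equiv0\bmod N$. So there is exactly one intersection point, and it is transverse.
\end{proof}

\subsection{Modular symbols}

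\begin{proof}[Proof of Theorem \ref{thm_nonzero}(1)]
Consider the component $H=0$. Here $K_{0,0}=L$ and $K_{0,1}=2\Z^g\oplus\Z^g$. Also $D_{(2v,w)}=D_{(v,w)}$ as co-oriented manifolds. By Proposition \ref{prop_unif}, the nonconstant part of the series restricts to
\[
\pm\tfrac12\big(F(q)+F(q^2)\big),\qquad F(q)=\sum_{d\ge1}[C_d^L]q^d.
\]
It suffices to find, for each Hecke eigenform $f=\sum a_d(f)q^d$ of weight $g$ and level one with $a_1(f)=1$, a complex linear functional sending $[C_d^L]$ to $a_d(f)$ for all $d\ge1$. Indeed, these eigenforms span the weight $g$ forms. The constant terms then agree by modularity, and rational functionals exist for rational $f$ by linear algebra.

Take $r=2$ and $m=g-2$. Identify $\{Y_0:\det Y_0=1\}$ with $\bH$, equivariantly, by $\mathrm{Id}\mapsto i$. The map $\iota_T$ descends to the quotient of $\bH\times M_{2\times m}(\R)$ by $\SL_2(\Z)\ltimes M_{2\times m}(\Z)$. This quotient is a bundle over the modular curve with fiber $\mathbb T=(\R^2/\Z^2)^m$. Since $-1$ acts nontrivially on $H^{m+1}(\mathbb T)$, its cohomology in degree $g-1$ is $H^1(\SL_2(\Z),H^m(\mathbb T))$.

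We may compute pullbacks over a compact core of the modular curve, where Lemma \ref{test} applies. Summing over $v'$ gives the subgroup $\{B^Tv_0\in\Z^m\}$ of $\mathbb T$. Its class is $v_0^{\otimes m}\in\Sym^m\Q^2\subset H^m(\mathbb T)$. We now drop the subscripts. Up to a fixed sign, $[C_d^L]$ pulls back to the class of the locally finite cycle
\[
\nu_d=\sum_{v,w\in\Z^2,\ v\cdot w=d}D_{(v,w)}\otimes v^{\otimes m}.
\]
Here $D_{(v,w)}$ is the geodesic joining $-w_2/w_1$ to $v_1/v_2$. This is clear for $v=w=(1,0)$. It follows in general by rescaling $v$ and using the transitive action of $\SL_2(\R)$ on pairs with $v\cdot w=1$. The same argument shows that all these geodesics are oriented alike, say towards $v_1/v_2$.

Suppose first that $f$ is a cusp form. The invariant, rapidly decreasing form
\[
v^{\otimes m}\mapsto f(z)(v_1-v_2z)^m\,dz
\]
defines a compactly supported class, which we pair with $\nu_d$. The $\SL_2(\Z)$-orbits of pairs $(v,w)$ are free. They are represented by $v=(a,0)$ and $w=(e,j)$, with $a>0$, $ae=d$ and $j$ taken modulo $e$. Up to a nonzero constant independent of $d$, the pairing is
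\[
\sum_{ae=d}\ \sum_{j\bmod e}a^{g-2}\int_{-j/e}^{i\infty}f(z)\,dz=\int_0^{i\infty}(T_df)(z)\,dz=a_d(f)\int_0^{i\infty}f(z)\,dz.
\]
The first equality comes from $T_df=d^{g-1}\sum e^{-g}f\big((az-j)/e\big)$. The last integral is a nonzero multiple of $L(f,1)$, and hence of $L(f,g-1)$ by the functional equation. Since $g\ge12$, the Euler product converges absolutely at $g-1$. So the integral is nonzero.

For the Eisenstein series, pair $\nu_d$ with a high closed horocycle, carrying the translation invariant functional $v^{\otimes m}\mapsto v_2^m$. Only geodesics ending at $i\infty$ meet it, and those with $v_2=0$ contribute nothing. Up to sign and translation, the others have $w=(0,e)$ and $v=(j,a)$, with $a>0$, $ae=d$ and $j$ taken modulo $a$. They all cross in the same direction. The pairing is therefore a fixed nonzero multiple of
\[
\sum_{a\mid d}a\cdot a^{g-2}=\sigma_{g-1}(d).\qedhere
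\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The bounds follow from Theorems \ref{thm_one} and \ref{thm_nonzero}(1), since $\dim\Mod(g,\Gamma_0(4))=g/2+1$. Suppose the Chow--Witt series had weight $2g$ for some constant term. Then $E_g(q)+E_g(q^2)$ would differ by a constant from a form of weight $2g$, where $E_g$ is the Eisenstein series. This is impossible, because nonzero modular forms of distinct weights are linearly independent.
\end{proof}

\end{document}
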